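# Chaos of Almost Full Dimension in a Simple Model for Turbulence of the Second Sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-mode Khalatnikov–Kroyter model of the second sound in helium II is studied analytically at large driving force $f$. For arbitrary positive damping rates and arbitrary detunings, we prove that the model has, at every sufficiently large $f$, a uniformly hyperbolic chaotic set whose Hausdorff dimension is as close as desired to 4. Hence the dimension of the global attractor tends to that of the phase space. Such sets with two positive Lyapunov exponents exist if and only if the two damping rates differ. The proof uses no computation. It concerns the global attractor and its invariant subsets, and does not identify the attractor reached from a given initial point.

## 1 Introduction

This work was prompted by the numerical experiments of Chirikov and Davidovsky [1] on the model which Khalatnikov and Kroyter [2] had proposed for second-sound turbulence. Those experiments found chaotic attractors whose Kaplan–Yorke dimension $d$ grows with the force, and they left open whether $d$ approaches 4. A second positive Lyapunov exponent was never observed. The sequel [3] reached $d\approx3.73$ and fitted the data by a law with limit 4, without claiming to settle the question. The same equations describe intracavity second-harmonic generation [4] and mechanical oscillators in 1:2 resonance [5]. In the latter setting Banerjee and Bajaj [6] applied Melnikov's method to the undamped equations and treated damping numerically. We know of no earlier proof that the dimension approaches 4.

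Our main outside tool is Gorodetski's theorem [7,8], which builds on Duarte's work [9]: a conservative homoclinic tangency creates hyperbolic sets of almost full dimension. Two obstacles stand in the way of using it. A tangency must be found in this particular system, which we do with a separatrix map in the sense of Ref. [10]. Also, the theorem gives sets on a single energy surface, so of dimension below 3, and damping carries trajectories off that surface. We therefore balance two sets with opposite energy drifts. Steering a slow variable by the symbolic code is an idea of Gelfreich, Turaev and Brännström [11,12]. Related blender constructions appear in Ref. [13], and Paradela [14] suggested using them near tangencies to obtain supports of large dimension in symplectic dynamics.

The purpose of this paper is to combine these ideas so as to recover the fourth, energy, dimension in the damped model.

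## 2 The model

The equations of motion are

$$
i\dot a_1=(\Delta_1-i\gamma_1)a_1+2\lambda \bar a_1a_2+f,\qquad
i\dot a_2=(\Delta_2-i\gamma_2)a_2+\lambda a_1^2, \tag{2.1}
$$

with $\gamma_1,\gamma_2,\lambda,f>0$. The bar denotes complex conjugation. The quantity $|a_1|^2+2|a_2|^2$ decreases when it is large. Hence there is a compact global attractor $\mathcal A_f$, the union of all bounded complete trajectories. The Lyapunov exponents $\Lambda_1\ge\dots\ge\Lambda_4$ add up to $-2(\gamma_1+\gamma_2)$, and this volume contraction gives $\dim_H\mathcal A_f<4$ [15].

Put $\varepsilon=(\sqrt2\lambda f)^{-1/2}$, $a_1=-iu/(\sqrt2\lambda\varepsilon)$, $a_2=iv/(2\lambda\varepsilon)$, and use the time $\tau=t/\varepsilon$. Then

$$
u_\tau=1-\bar uv-\varepsilon(\gamma_1+i\Delta_1)u,\qquad
v_\tau=u^2-\varepsilon(\gamma_2+i\Delta_2)v. \tag{2.2}
$$

At $\varepsilon=0$ this is the conservative limit of Ref. [3], with Hamiltonian and symplectic form

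$$
H=\operatorname{Im}(u^2\bar v)-2\operatorname{Im}u,\qquad
\Omega=d\operatorname{Im}(\bar u\,du+\tfrac12\bar v\,dv).
$$

It is reversible under $\rho(u,v)=(-\bar u,-\bar v)$, which preserves $H$. For $\varepsilon>0$, differentiation gives

$$
H_\tau=-\varepsilon\big[(2\gamma_1+\gamma_2)H+2(\gamma_1+\gamma_2)\operatorname{Im}u\big]
+\varepsilon\big(\Delta_1|u|^2+\tfrac12\Delta_2|v|^2\big)_\tau+O(\varepsilon^2).
$$

Consider a family of conservative cycles with energy $h$, period $T(h)$ and action $S(h)$, so that $S'=T$. The equations give $S=\frac32hT+2\oint\operatorname{Im}u\,d\tau$. One turn therefore changes the energy by $\varepsilon D+O(\varepsilon^2)$, where the *drift* $D$ satisfies

$$
D=-(2\gamma_1+\gamma_2)hT-2(\gamma_1+\gamma_2)\oint\operatorname{Im}u\,d\tau
=-(\gamma_1+\gamma_2)S+\tfrac12(\gamma_2-\gamma_1)hT, \tag{2.3}
$$

$$
D'=-(\gamma_1+\gamma_2)T+\tfrac12(\gamma_2-\gamma_1)(T+hT'). \tag{2.4}
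$$

## 3 Analysis

### 3.1 Main result

By a *horseshoe* we mean a compact, transitive, uniformly hyperbolic set of the flow which is swept out by a set on which an iterate of a Poincaré map is conjugate to a full shift.

**Theorem.** *Fix $\gamma_1,\gamma_2,\lambda>0$, real $\Delta_1,\Delta_2$, and $\zeta\in(0,1)$. There are $f_0,c>0$ such that the following holds for every $f>f_0$.*

(i) *System (2.1) has a horseshoe carrying an ergodic invariant probability measure $m$ with*
$$m(B_r)\le C_f\,r^{4-\zeta}\quad\text{for all balls }B_r\text{ of radius }r.$$
*Its Lyapunov exponents have the signs $(+,0,-,-)$. The entropy, $\Lambda_1$ and $-\Lambda_4$ all lie between $c\sqrt f$ and $\sqrt f/c$.*

(ii) *If $\gamma_1\ne\gamma_2$, there is a second horseshoe with the same properties, except that the signs are $(+,+,0,-)$.*

(iii) *If $\gamma_1=\gamma_2$, no ergodic measure other than an equilibrium has two positive exponents. This is true for all $f$.*

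By the mass distribution principle these horseshoes and their measures have Hausdorff dimension at least $4-\zeta$. Thus

$$
\lim_{f\to\infty}\dim_H\mathcal A_f=4 .
$$

The Kaplan–Yorke dimension of $m$ is $4-2(\gamma_1+\gamma_2)/|\Lambda_4|=4-O(f^{-1/2})$.

Sections 3.2–3.4 deal with $\varepsilon=0$. Damping is restored in Section 3.5.

### 3.2 The separatrix map

Take a small energy $h>0$. Replace $(u,v)$ by $(u,v)/h$, let $t=\tau/h$ denote a new time, and put

$$
\delta=h^2,\qquad \ell=\ln(1/\delta),\qquad \kappa=\sqrt2\,\pi .
$$

The system and its energy level become

$$
\dot u=\delta-\bar uv,\qquad \dot v=u^2,\qquad
H_\delta=\operatorname{Im}(u^2\bar v)-2\delta\operatorname{Im}u=\delta^2 . \tag{3.1}
$$

At $\delta=0$ the plane $u=0$ consists of equilibria, joined by the *pulses*

$$
u=re^{i\varphi}\operatorname{sech}rt,\qquad v=re^{2i\varphi}\tanh rt . \tag{3.2}
$$

We use the pulses with $r\approx1$ and $\varphi\approx\pi/4 \pmod{\pi/2}$. They connect neighbourhoods of $v=i$ and $v=-i$.

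**Lemma 1.** *Near $(u,v,\delta)=(0,\pm i,0)$ there are coordinates $(\xi,\eta,\theta,\nu)$, of any prescribed finite smoothness jointly with $\delta$, in which*

$$
\Omega=2d\xi\wedge d\eta+\tfrac12d\nu\wedge d\theta,\qquad
\rho=(\pm\eta,\pm\xi,-\theta,\nu),\qquad
H_\delta=K_\pm(\xi\eta,\theta,\nu,\delta).
$$

*On $\xi=\eta=0$ one has $u=\delta/\bar v+O(\delta^3)$ and $v=\pm i\sqrt{1+\nu}\,e^{i\theta}+O(\delta^2)$. To leading order $u=e^{i\pi/4}(\xi+i\eta)$ near $v=i$, and $u=e^{3i\pi/4}(\xi+i\eta)$ near $v=-i$.*

*Proof.* Take a $\rho$-invariant centre manifold of high smoothness, with $\delta$ as a parameter. Its invariance equation gives $u=\delta/\bar v+O(\delta^3)$. So $\Omega$ restricts to the area form of the $v$-plane up to $O(\delta^2)$, which provides $(\theta,\nu)$. The equivariant Darboux–Weinstein theorem extends these to coordinates with the stated $\Omega$ and $\rho$, whose $\xi$- and $\eta$-axes point in the stable and unstable directions. Then $H_\delta=K_0+2k\,\xi\eta+\cdots$, with $K_0=O(\delta^2)$ and $k=\sqrt{1+\nu}+O(\delta)$.

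Cut off the coefficients outside a small neighbourhood. A term $c(\theta,\nu,\delta)\xi^a\eta^b$ with $a\ne b$ is removed by a generator $W\xi^a\eta^b$, where $\dot W+(b-a)kW=\pm c$ along the flow of $K_0$. That flow has speed $O(\delta^2)$, so integration forward or backward along it gives a solution of the required smoothness. We reach $H_\delta=K+R$, where $K$ depends on $\xi,\eta$ only through $\xi\eta$, and $R$ vanishes on $\xi=\eta=0$ to an arbitrarily high order $2M$.

We remove $R$ by the deformation method (cf. Ref. [16]). After a cutoff, the Hamiltonians $K+sR$, $0\le s\le1$, are globally $C^2$-close to $2\xi\eta$. Their flows $\phi^t$ have invariant hypersurfaces $\xi_s=0$ and $\eta_s=0$, where $\xi_s-\xi$ and $\eta_s-\eta$ are $C^1$-small. These meet along $\xi=\eta=0$. Write $R=R_1+R_2$, with $R_1$ divisible by $\xi_s^M$ and $R_2$ by $\eta_s^M$.

Along the flow, $\xi_s$ decays exponentially as $t\to\infty$, and $\eta_s$ does so as $t\to-\infty$. Derivatives of $\phi^t$ of a fixed order grow at an exponential rate independent of $M$. For large $M$, therefore,

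$$
W_s=\int_0^\infty R_1\circ\phi^t\,dt-\int_{-\infty}^0R_2\circ\phi^t\,dt
$$

is as smooth as required, vanishes to high order on $\xi=\eta=0$, and satisfies $\dot W_s=-R$. The nonautonomous Hamiltonian flow it generates conjugates $K+R$ to $K$. Replacing every generator by its $\rho$-odd part preserves the form of $\rho$. ∎

Here $K_0=\mp\delta^2\cos\theta/\sqrt{1+\nu}+O(\delta^4)$. The energy level (3.1) is therefore given by

$$
\xi\eta=\tfrac14\delta^2g_\pm,\qquad
g_\pm(\theta,\nu,\delta)=\frac{2(\sqrt{1+\nu}\pm\cos\theta)}{1+\nu}+O(\delta).
$$

Fix a small $d_0>0$. The entry sections $|\xi|=d_0$ and exit sections $|\eta|=d_0$ are parametrized by $s=(\theta,\nu)$. The product $\xi\eta$ is conserved in each chart. By Hamilton's equations, the passage from entry to exit is *exactly* the shift along

$$
Y_\pm=(-\partial_\nu g_\pm,\ \partial_\theta g_\pm)\quad\text{for the time}\quad
\delta^2\ln\frac{4d_0^2}{\delta^2|g_\pm|}. \tag{3.3}
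$$

To leading order at $s=0$ we have $g_+\approx4$, $Y_+\approx(3,-2\theta)$ and $g_-\approx\nu+\theta^2$.

Since $g_+>0$, the pulse $\pi/4$ is always followed by the pulse $3\pi/4$. We call this pair the loop $\sigma=+1$. The pair $5\pi/4,\ 7\pi/4$ is the loop $\sigma=-1$. Between loops the trajectory passes near $v=-i$, and it repeats the same loop if and only if $g_-<0$.

We call a function *regular* if it stays bounded as $\delta\to0$, together with its derivatives up to order three in the indicated arguments and in $\ell$.

**Lemma 2.** *Successive loops $\sigma_n$ are described by variables $x_n,y_n$ which, for $|x|\le\delta^{-1}$ and $|y|\le\delta^{-2}$, obey*

$$
\begin{aligned}
y_n&=y_{n-1}+(\beta-\sigma_n+\delta B)\,x_n,\\
x_{n+1}&=x_n+\ell+\ln|y_n|+A,\\
\sigma_{n+1}&=-\sigma_n\operatorname{sgn}y_n .
\end{aligned} \tag{3.4}
$$

*Here $\beta=8\delta\ell/\kappa$, and $B(\delta x_n,\delta^2y_{n-1})$ and $A(\delta x_n,\delta x_{n+1},\delta^2y_n)$ are regular functions, depending also on the loop labels. On each exit section, reversibility acts as the reflection $x\mapsto-x$ in suitable coordinates $(x,\hat y)$.*

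*Proof.* The map along one pulse is smooth in $(s,\delta)$ and is the identity at $\delta=0$. In the charts $\dot s$ and $\xi\eta$ are $O(\delta^2)$. The first-order term of the map is thus the change, between $t=-\infty$ and $t=\infty$, of the first-order corrections to $\arg v$ and to $|u|^2+|v|^2$.

The latter quantity has derivative $2\delta\operatorname{Re}u$, so $\nu$ changes by $2\pi\delta\cos\varphi$. For $\arg v$, write the pulse as $e^{i\varphi}U$, $e^{2i\varphi}V$, and let $\delta q$ be the correction to $\operatorname{Im}(e^{-2i\varphi}v)$. The first-order energy relation is $V\dot q-\dot Vq=2U\sin\varphi$. Its solutions are $q=CV-2U\sin\varphi/r^2$. Hence $q/V$ has equal limits at both ends, and $\theta$ does not change to first order.

Combining two pulses with the passage (3.3) near $v=i$ gives the loop map

$$
s'=s+\big(0,\,-2\sigma\kappa\delta\sin(\theta/2)\big)+2\delta^2\ell\,Y_++O(\delta^2).
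$$

Remainders here include derivatives in $s$ and $\ell$.

Now use the coordinates $g=g_-$ and $\vartheta$, the time along $-Y_-$ from the line $\theta=0$. Then $\vartheta=\theta(1+O(|s|+\delta))$ and $Y_+g\approx3\cdot2\theta-2\theta=4\theta$. In terms of the midpoint $\hat s=(\hat\vartheta,\hat g)$ of the initial and final points, the loop map is

$$
\begin{aligned}
\vartheta'-\vartheta&=6\delta^2\ell+O(\delta\hat\vartheta^2+\delta^2\ell|\hat s|+\delta^2),\\
g'-g&=\hat\vartheta\,\big[-\sigma\kappa\delta+8\delta^2\ell+O(\delta|\hat s|+\delta^2)\big].
\end{aligned}
$$

The exact factor $\hat\vartheta$ comes from reversibility. Each loop is mapped to itself by $\rho$, with $(\hat\vartheta,\hat g)\mapsto(-\hat\vartheta,\hat g)$ and $g'-g\mapsto g-g'$. So $g'-g$ is odd in $\hat\vartheta$.

For the $n$-th loop put $\hat\vartheta=\delta^2x_n$, $g'=\kappa\delta^3y_n$ and $\hat g=\kappa\delta^3\hat y$. In the stated range $|\hat s|=O(\delta)$, and the first line of (3.4) follows. By (3.3), the passage near $v=-i$ preserves $g$ and decreases $\vartheta/\delta^2$ by $5\ell-\ln|y_n|+\text{const}$. The two adjacent half-loops add $6\ell$ plus a regular term. This gives the second line. ∎

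### 3.3 Two cycles and a tangency

Let $G_h$ be the area-preserving return map to the two exit sections near $v=-i$.

**Lemma 3.** *For all small $h$, the map $G_h$ has homoclinically related saddle fixed points $P_\pm$, with drifts $D(P_+)<0<D(P_-)$.*

*Proof.* For $|y_{n-1}|,|y_n|\le1$ the first line of (3.4) determines $x_n$ as a regular function of $y_{n-1},y_n$. The other two lines become $y_n=-\sigma_n\sigma_{n+1}\delta\exp(x_{n+1}-x_n-A)$. Solving for $y_n$ gives

$$
y_n=-\sigma_n\sigma_{n+1}\,\delta\,E(y_{n-1},y_{n+1}), \tag{3.5}
$$

where $\ln E$ is regular. For each sequence $(\sigma_n)$ this is a contraction of the unit ball of bounded sequences, so it has exactly one solution there.

Linearization gives $|dy_n|\le C\delta(|dy_{n-1}|+|dy_{n+1}|)$, which provides invariant expanding and contracting cones. The solutions thus form a hyperbolic full two-shift. Let $P_\sigma$ correspond to the constant sequence $\sigma$. By uniqueness both cycles are $\rho$-symmetric.

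On these cycles $|y|$ is of order $\delta$, so the period in the time $t$ is $O(\ell)$, and $hT=O(\delta\ell)\to0$. The integral $\oint\operatorname{Im}u\,d\tau$ is unchanged by the rescaling. It tends to the sum of $\pi\sin\varphi$ over the two pulses, which is $\sigma\kappa$. By (2.3), $D(P_\sigma)\to-2\sigma\kappa(\gamma_1+\gamma_2)$. ∎

**Lemma 4.** *There are arbitrarily small $h$ at which $P_+$ has a quadratic homoclinic tangency that unfolds with nonzero speed in $h$.*

*Proof.* We show that $W^u(P_+)$ touches the symmetry line $x=0$.

*The fold.* Solve (3.5) for $n<0$, with $y_0$ given and $\sigma_n=+1$ for $n\le0$. This parametrizes the local unstable manifold of $P_+$, and $x_0$ is a regular function of $y_0$. Take $y_0<0$, so that $\sigma_1=+1$, and use $X=\delta x_1\in[-0.9,-0.25]$ as the parameter. Then $y_0$ and its derivatives are exponentially small in $1/\delta$.

Now $y_1=|x_1|(1+o(1))>0$, so $\sigma_2=-1$. Up to regular functions of $X$, Eq. (3.4) gives

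$$
x_2=x_1+2\ell,\qquad y_2=2\beta x_1+2\ell=\frac{16\ell}{\kappa}\Big(X+\frac\kappa8\Big).
$$

Note that $\kappa/8\approx0.555$. We restrict to the arc $y_2=-2\beta w$, $w\in[\frac12,2]$. On it $X=-\kappa/8-\delta w+O(1/\ell)$, the last term being $1/\ell$ times a regular function of $\delta w$. The next step adds $\ln|y_2|$, which contains $\ln w$. Hence $\delta x_3=-\kappa/8+o(1)$, and for $n=3$

$$
\partial_wx_n=\frac1w-1+o(1),\qquad
\partial_w^2x_n=-\frac1{w^2}+o(1),\qquad
\partial_\ell x_n=-\frac{\kappa/8+o(1)}{\delta}. \tag{3.6}
$$

*Transport of the fold.* Let $N$ be the first index with $x_N>10\ell$. We claim that for $3\le n\le N$

$$
\sigma_n=-1,\qquad cn/\delta\le-y_n\le Cn/\delta,\qquad
\ell\le x_{n+1}-x_n\le4\ell,\qquad N\le1/(\delta\ell).
$$

This follows by induction. The bounds on $y_n$ give those on the increments, and these limit $n$ to $1/(\delta\ell)$. Conversely, $y_n$ is $y_2$ plus a sum of terms $(1+o(1))x_k$. Those with $k\le1/(16\delta\ell)$ have $x_k\le-1/(4\delta)$, while the positive terms total only $O(\ell)$.

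Along this stretch, derivatives of the orbit satisfy

$$
\begin{aligned}
dy_n&=(1+O(\delta^2))\,dy_{n-1}+(1+o(1))\,dx_n+e'_n,\\
dx_{n+1}&=dx_n+O(\delta)\,(|dx_n|+|dy_n|/n)+e_n .
\end{aligned}
$$

Suppose $|e_n|\le e$ and $|e_n'|\le e'$. The first line bounds $|dy_n|/n$ by $2(|dy_2|+e'+\max_k|dx_k|)$. Summing the second line and using $N\delta\le1/\ell$, we get

$$
dx_n=dx_3+O\big((|dx_3|+|dy_2|+e')/\ell+Ne\big).
$$

We apply this three times:

- For $\partial_w$ we have $e=e'=0$. In particular $\partial_wy_n=O(n)$.
- For $\partial_w^2$ we have $e,e'=O(\delta^2)$, since $(\partial_wy_n/y_n)^2=O(\delta^2)$.
- For $\partial_\ell$ we have $e=O(1)$ and $e'=O(\ell)$.

Thus (3.6) holds for all $3\le n\le N$.

*The tangency.* Fix a large $\ell_0$, with $\delta_0=e^{-\ell_0}$. Let $j$ be the last index with $x_j\le0$ at $w=1$, so that $-4\ell_0\le x_j\le0$. Let $\ell$ vary over $|\ell-\ell_0|\le10\delta_0\ell_0$.

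By (3.6), $x_j$ stays below $10\ell$, so the estimates remain valid. It has a nondegenerate maximum in $w$ near $w=1$. As $\ell$ runs through its interval, this maximum decreases with nonzero speed, moving by $(10\kappa/8+o(1))\ell_0>5\ell_0$ on each side of $\ell_0$. It therefore passes through zero.

At that parameter $W^u(P_+)$ is locally a graph $x=\psi(\hat y,h)$, with $\psi=\psi_{\hat y}=0$ and $\psi_{\hat y\hat y}\psi_h\ne0$ at the point of contact. By reversibility, $W^s(P_+)$ contains the graph $x=-\psi(\hat y,h)$. ∎

### 3.4 Large sets with balanced drift

We call a tangency as in Lemma 4 *generic*. We use the following result.

**Theorem G** (Ref. [7], Theorem 4; for the local form, with genericity in (b), see Ref. [8], Section 8.3). *Suppose a smooth family of area-preserving maps has, at $h=h_1$, a generic homoclinic tangency of a saddle fixed point $P$. For every $\zeta>0$ there is an open parameter set $\mathcal U$, accumulating at $h_1$, such that:*

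(a) *for $h\in\mathcal U$ there is a zero-dimensional basic set containing $P$, of Hausdorff dimension greater than $2-\zeta$;*

(b) *for a dense set of $h\in\mathcal U$, the point $P$ has a generic homoclinic tangency.*

The construction uses only passages near $P$ and the transition along the orbit of tangency. It therefore applies to the restriction of the family to any neighbourhood of the closure of that orbit. Our flow is analytic, so analytic sections may be used there.

As $h$ varies in a small interval, the exit sections form a section in $\mathbb R^4$ with coordinates $(z,h)$. The return map of (2.2) is

$$
F_\varepsilon(z,h)=\big(G_h(z)+O(\varepsilon),\ h+\varepsilon\mathcal D(z,h)+O(\varepsilon^2)\big),
$$

and the sum of $\mathcal D$ over a cycle is its drift (2.3). For an invariant measure $\mu$ on a basic set of $G_h$, write $\operatorname{ent}(\mu)$ for the entropy and $\chi(\mu)$ for the mean positive exponent. Put $X_\mu(h)=\int\mathcal D\,d\mu$, where $\mu$ follows the hyperbolic continuation in $h$.

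**Lemma 5.** *For every $\zeta>0$ there are an energy $h_0$, a zero-dimensional basic set $\mathcal B$ of $G_{h_0}$ containing a fixed point, and a segment $\mu_b$, $0\le b\le1$, of invariant measures on $\mathcal B$, with the following properties. Each $\mu_b$ has finitely many ergodic components. Writing $X_b=X_{\mu_b}$, at some $b_0\in(0,1)$ and $h=h_0$ we have*

$$
\operatorname{ent}(\mu_{b_0})>(1-\zeta)\chi(\mu_{b_0}),\qquad
X_b=0,\qquad \partial_bX_b\ne0,\qquad \partial_hX_b<0 .
$$

*If $\gamma_1\ne\gamma_2$, the same can be achieved with $\partial_hX_b>0$.*

*Proof.* Apply Theorem G to the tangency of Lemma 4, in a very small neighbourhood of the closure of its orbit. The only invariant measure on that closure is the one on $P_+$. So every invariant measure of the resulting basic set $\mathcal B_+$ has $X<0$.

Choose a parameter as in (b). Since $P_\pm$ are homoclinically related, the invariant manifolds of $P_-$ accumulate on those of $P_+$ in $C^2$, jointly in the point and in $h$, by the inclination lemma. Hence $P_-$ has a generic tangency at an arbitrarily close parameter. A second application of Theorem G gives a set $\mathcal B_-\ni P_-$ with $X>0$, while $\mathcal B_+$ persists. We end at a parameter $h_1$ where both sets exist and $P_-$ has a generic tangency.

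For an area-preserving map, the stable and unstable dimensions of a basic set are equal. They are attained as $\operatorname{ent}/\chi$ by an ergodic measure [17]. So $\mathcal B_\pm$ carry ergodic measures $\mu_\pm$ with $\operatorname{ent}>(1-\zeta/2)\chi$. Finitely many homoclinically related zero-dimensional basic sets always lie in a common one.

Suppose $\gamma_1=\gamma_2$. By (2.4) and approximation by cycles, $\partial_hX_\mu$ equals $-2\gamma_1$ times the mean return time, for every $\mu$. It suffices to take $h_0=h_1$ and $\mu_b=b\mu_++(1-b)\mu_-$.

Suppose now $\gamma_1\ne\gamma_2$. We construct a cycle with a very large $T'$ of either sign. Near $P_-$ use Moser's normal form $(p,q)\mapsto(ap,q/a)$, where $a=a(pq,h)$ and $|a|<1$. Choose the section so that $\Omega$ restricts to $dp\wedge dq$. A transition map with flight time $\Theta$ preserves this form up to the term $\pm dh\wedge d\Theta$. It follows that the flight time near $P_-$ depends only on $(pq,h)$.

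For the transition $(p,q)\mapsto(\tilde p,\tilde q)$ along the orbit of tangency, we have $\tilde q_q=0$ and $\tilde p_q\,\tilde q_{qq}\,\tilde q_h\ne0$ at the tangency point. The same identity then gives

$$
\Theta_q=\pm\tilde p_q\,\tilde q_h\ne0 .
$$

Consider cycles that make one such transition and $n$ local iterations. For them $p$ and $\tilde q$ are exponentially small in $n$, together with their derivatives. These cycles form a curve $h=h_n(q)$, exponentially $C^2$-close to the curve $\tilde q(0,q,h)=0$. So $h_n$ has a uniformly nondegenerate extremum at some $q_n$. The period is $nT_{P_-}(h)+\Theta(0,q,h)$, up to an error exponentially small in $C^1$.

Let $Q$ be the cycle with $q=q_n\pm n^{-2}$, and let $h_0$ be its energy. Then $h_0\to h_1$ as $n\to\infty$, and

$$
T'=\Theta_q/h_n'(q)+O(n)=\pm c\,n^2(1+o(1)),\qquad c\neq0 .
$$

At $h_0$ the manifolds of $P_-$ cross at an angle of order $n^{-2}$. This is much larger than the exponentially small widths of the strips that return after $n$ or more local iterations. Smale's horseshoe construction therefore applies, so $Q$ is a saddle homoclinically related to $P_-$.

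By (2.4), the measure $\mu_Q$ on $Q$ has $X=O(1)$, $\chi=O(1)$ and $\partial_hX=\pm c'n(1+o(1))$, with $c'\ne0$. Put

$$
\mu_b=(1-n^{-1/2})\big(b\mu_++(1-b)\mu_-\big)+n^{-1/2}\mu_Q .
$$

For large $n$ the entropy inequality holds, and $X_b(h_0)$ changes sign. The derivative $\partial_hX_b=\pm c'\sqrt n\,(1+o(1))$ has whichever sign we chose. ∎

### 3.5 Restoring the damping

**Lemma 6.** *In the situation of Lemma 5, with $\zeta$ small, the following holds for all small $\varepsilon>0$. Some iterate of $F_\varepsilon$ has a hyperbolic set $\mathcal K$, conjugate to a full shift, with a Bernoulli measure $m_0$ satisfying*

$$
m_0(B_r)\le C_\varepsilon r^{3-5\zeta}.
$$

*The middle exponent has the sign of $\partial_hX_{b_0}(h_0)$. Per iterate of $F_\varepsilon$, the entropy and the moduli of the two extreme exponents lie between positive constants independent of $\varepsilon$.*

*Proof.* Inverting $F_\varepsilon$ changes the sign of $X_b$ and preserves $\operatorname{ent}$ and $\chi$. So we may assume $\partial_hX_{b_0}(h_0)=-\alpha<0$.

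*Step 1: invariant curves.* Code $\mathcal B$ by a mixing subshift of finite type, with sequences $\omega$ and shifts $\omega^k$. At $\varepsilon=0$ each $\omega$ gives a curve $z=Z^0_\omega(h)$, and these curves form a normally hyperbolic lamination. After cutting off the perturbation away from $h_0$, the lamination persists (Ref. [18]; for this setting see Refs. [11,12]). Thus there are disjoint curves $Z^\varepsilon_\omega$ with

$$
F_\varepsilon(Z^\varepsilon_\omega(h),h)=\big(Z^\varepsilon_{\omega^1}(\phi_\omega(h)),\ \phi_\omega(h)\big).
$$

They tend to $Z^0_\omega$ in $C^1$, uniformly in $\omega$. Two of them are $Ce^{-ck}$-close if their codes agree at the positions $-k,\dots,k$. Consequently

$$
\phi_\omega(h)=h+\varepsilon\mathcal D(Z^0_\omega(h),h)+o(\varepsilon)\ \text{ in }C^1,
\qquad |\phi_\omega-\phi_{\omega'}|\le C\varepsilon e^{-ck}, \tag{3.7}
$$

the second estimate being for such pairs of codes.

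*Step 2: constants.* Choose $e_*<\operatorname{ent}(\mu_{b_0})$ and $\chi_*>\chi(\mu_{b_0})$ with $e_*>(1-\zeta)\chi_*$. The exponents of $F_0$ are $\chi,0,-\chi$. So there are an integer $p$ and a closed interval $J$ around $h_0$ such that

$$
\frac1p\int\max_{h\in J}\ln\|DF_0^{\pm p}(Z^0_\omega(h),h)\|\,d\mu_b<\chi_* \tag{3.8}
$$

for $b$ near $b_0$. Shrink $J$, and then the range of $b$, so that:

- $\operatorname{ent}(\mu_b)>e_*$;
- $|\partial_hX_b+\alpha|<\zeta\alpha$ on $J$;
- the zeros of $X_b$ fill an interval in the interior of $J$.

The time-$\tau_0$ map of $\dot h=X_b(h)$ sends $J$ into an interval that contains the zero of $X_b$ and has length at most $|J|e^{-(1-\zeta)\alpha\tau_0}$. Fix $\tau_0$ large. We can then choose $M\ge e^{(1-2\zeta)\alpha\tau_0}$ values $b_1,\dots,b_M$ whose images lie in the interiors of disjoint closed intervals $J_1,\dots,J_M\subset J$.

*Step 3: words.* Put $n=\lfloor\tau_0/\varepsilon\rfloor$. For each *type* $j\le M$ choose $L=\lceil e^{ne_*}\rceil$ admissible words of length $n$, distinguished by a *label* $i\le L$. We require that all the words can be concatenated freely. We also require that along words of type $j$, all partial Birkhoff sums of any fixed continuous function differ from their $\mu_{b_j}$-means by $o(n)$, uniformly.

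Such words exist by the Shannon–McMillan–Breiman and ergodic theorems. Concatenate typical words of length about $\sqrt n$ for the ergodic components of $\mu_{b_j}$, evenly interleaved in the right proportions, and join them by connecting words of bounded length.

By (3.7) and Gronwall's inequality, the composition of the maps $\phi$ along a word of type $j$ converges in $C^1(J)$, as $\varepsilon\to0$, to the time-$\tau_0$ map of $X_{b_j}$. The convergence is uniform in the word and in its continuation on either side. For small $\varepsilon$ this composition maps $J$ into $J_j$, with derivative between

$$
a_-=e^{-(1+\zeta)\alpha\tau_0}\quad\text{and}\quad a_+=e^{-(1-\zeta)\alpha\tau_0}<1 .
$$

In particular, words of different types are different.

Each bi-infinite concatenation $\omega$ now determines a unique value $h(\omega)$ whose orbit lies in $J$ at all multiples of $n$. The points $(Z^\varepsilon_\omega(h(\omega)),h(\omega))$ form $\mathcal K$. On it $F^n_\varepsilon$ is conjugate to the full shift on $ML$ symbols.

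The strong stable and unstable cones of $F_0$ persist, and the direction along the curves is contracted. So $\mathcal K$ is hyperbolic, with exponents as stated. Let $m_0$ make all types and labels independent and uniform. Its entropy per iterate is at least $e_*$.

*Step 4: mass of a ball.* Fix $\varepsilon$. By (3.8) and Step 3, $\|DF_\varepsilon^{\pm n}\|<e^{n\chi_*}$ on $\mathcal K$. Points with different zeroth words are a positive distance apart. Hence all points of $\mathcal K\cap B_r$ have the same words, and so the same labels, in the blocks $|k|\le k_1$, where

$$
k_1=\frac{\ln(1/r)}{n\chi_*}-O(1).
$$

Now condition on *all* the labels and on the types of the blocks $k\ge0$. Take two sequences whose types agree in the blocks $-1,\dots,-(k-1)$ and differ in the block $-k$. At the end of that block their energies lie in different intervals $J_j$. They thus differ by at least some $g_0>0$ independent of $\varepsilon$.

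From that moment on the two codes coincide. By (3.7), the effect of their different pasts on the later maps $\phi$ is equivalent to changing the initial energy by at most

$$
\sum_{l\ge0}C\varepsilon e^{-cl}(1+C\varepsilon)^{l+1}=O(\varepsilon)<g_0/2 .
$$

At time zero the energies therefore differ by at least $\frac12g_0a_-^{k-1}$. So, under this conditioning, membership of $B_r$ determines the types of the last $k_2$ past blocks, where

$$
k_2=\frac{\ln(1/r)}{(1+\zeta)\alpha\tau_0}-O(1).
$$

By independence of types and labels,

$$
m_0(B_r)\le CL^{-2k_1}M^{-k_2}\le C\,r^{\,2e_*/\chi_*+(1-2\zeta)/(1+\zeta)}\le C\,r^{3-5\zeta}. \qquad ∎
$$

### 3.6 Proof of the Theorem

Apply Lemmas 5 and 6 with a tolerance at most $\zeta/5$. The suspension of $m_0$ is an ergodic measure for the flow. The flow direction adds one to the exponent in the bound on balls, and supplies one zero Lyapunov exponent.

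The return times in $\tau$ are bounded above and below independently of $\varepsilon$. Going back to the physical time multiplies exponents and entropy by $1/\varepsilon=(\sqrt2\lambda f)^{1/2}$. The two signs in Lemma 5 give (i) and (ii).

If $\gamma_1=\gamma_2=\gamma$, the flow multiplies $\Omega$ by $e^{-2\gamma t}$. The exponents then obey the pairing rule $\Lambda_1+\Lambda_4=\Lambda_2+\Lambda_3=-2\gamma$ [19]. Two positive exponents would force the other two to be negative. This is impossible for an ergodic measure other than an equilibrium, which must have a zero exponent. ∎

## 4 Discussion

For the global attractor, the question raised in Ref. [1] has a positive answer. The limit 4 holds as $f\to\infty$ through all values, including any windows in which stable limit cycles are seen. The large dimension is carried by recurrent chaotic motion with dense periodic orbits, so it is not an effect of transients between simple invariant sets.

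The parameters of Ref. [1] have $\gamma_1=30$ and $\gamma_2=120$. At large force the model studied there therefore does contain motion with two positive exponents. Equation (2.4) shows why unequal damping is needed: only then can a rapid variation of the period with energy overcome the contraction in the energy direction.

Two limitations remain. First, the horseshoes are of saddle type. We have not proved that the trajectory starting from $a_1=a_2=0$, or a set of trajectories of positive volume, tends to a chaotic attractor of dimension close to 4. That form of the question, the one probed numerically in Refs. [1,3], is still open. Second, the threshold $f_0$ is not explicit, and we make no claim at forces where two modes suffice to describe helium.
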